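\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array}

\newcommand{\e}{\epsilon}
\renewcommand{\O}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\ns}{\mathsf{n}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Bases for primitive groups with soluble stabilisers]{A short proof that primitive groups with soluble stabilisers have base size at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness proved that every finite primitive permutation group with a soluble point stabiliser $H$ has a base of size at most $5$. We give a much shorter proof. The main observation is that the bound follows from Seress's theorem on soluble groups as soon as the Fitting subgroup of $H$ has a regular orbit. This handles the parabolic actions together, and the other actions yield to simple counting or to explicit bases. We use no character theory and no new computer calculations.
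\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G \leqs {\rm Sym}(\O)$ be a finite transitive group with point stabiliser $H$. A \emph{base} for $G$ is a sequence of points that only the identity fixes, and $b(G,H)$ denotes the least length of a base. Seress \cite{Seress} showed in 1996 that $b(G,H) \leqs 4$ when $G$ is soluble and primitive. Vdovin has conjectured that $b(G,H) \leqs 5$ whenever $H$ is soluble and $G$ has trivial soluble radical (see \cite{Vdovin}). The primitive case is the main theorem of Burness \cite{Bur21}.

\begin{theorem}\label{t:main}
If $G$ is a finite primitive permutation group with soluble point stabiliser $H$, then $b(G,H) \leqs 5$.
\end{theorem}

The bound is attained, for instance by $S_5 \wr C_2$ in degree $25$. Write $\reg(G)$ for the number of regular orbits of $G$ on $\O^5$. As in \cite{Bur21,Vdovin}, the problem reduces to a statement about almost simple groups.

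\begin{theorem}\label{t:as}
If $G$ is an almost simple primitive group with soluble point stabiliser, then $\reg(G) \geqs 5$.
\end{theorem}

Burness reaches this by finding the exact base size of every such group. That requires fixed point ratio estimates for each kind of element of prime order, the character theory of groups of Lie type, and many {\sc Magma} computations. For non-standard actions one could quote \cite{Bur18} instead, but that paper rests on the long proof of Cameron's base size conjecture and does not cover actions on subspaces. Baykalov \cite{Bay17,Bay24} has proved Theorem \ref{t:as} without assuming primitivity when the socle is $A_m$ or ${\rm L}_d(q)$. For ${\rm L}_d(q)$ he combines explicit conjugating matrices with probabilistic and computational arguments.

Our proof is built on the following criterion, which does not depend on the classification of finite simple groups.

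\begin{theorem}\label{t:fit}
Let $G$ be a primitive group of degree at least $5$ with soluble point stabiliser $H$. If the Fitting subgroup $F(H)$ has a regular orbit on $\O$, then $\reg(G) \geqs 5$.
\end{theorem}

Here $5$ arises as $2+3$. Two points dispose of $F(H)$, and three more serve as a base for the linear group $H/F(H)$ acting on $F(H)/\Phi(H)$. If $H$ is parabolic, the regular orbit is almost always the set of opposite parabolic subgroups. In the other actions there is room to spare, and coarse arguments suffice.

We quote Seress's theorems, the classification of primitive groups with soluble stabilisers by Li and Zhang \cite{LZ}, the base sizes of the sporadic groups computed in \cite{BOW}, and standard facts on the subgroups and class sizes of simple groups. These are also inputs to \cite{Bur21}. We use no result of that paper and no other result on base sizes. We do not recover its exact values or its asymptotic statements.

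Several ingredients are familiar. Applying an orbit theorem to $F(H)/\Phi(H)$ is a standard device in the theory of soluble groups \cite{MW}. Lemma \ref{l:four}(i) appears in \cite{Bay17}, Lemma \ref{l:count} is the method of Liebeck and Shalev \cite{LSh}, and the treatment of product actions follows \cite{BC,Bur21,Vdovin}. We have not found Theorem \ref{t:fit} in the literature.

\medskip

\noindent \textbf{Notation.} Our notation for groups is that of \cite{Bur21}. In particular, ${\rm L}_d^{+}(q) = {\rm L}_d(q)$, ${\rm L}_d^{-}(q) = {\rm U}_d(q)$ and $q=p^f$ with $p$ prime. We write $i_r(X)$ for the number of elements of order $r$ in $X$, and $G_0$ for the socle of an almost simple group $G$. Logarithms are to base $2$.

\medskip

\noindent \textbf{Organisation.} Section \ref{s:prel} contains Theorem \ref{t:fit} and three elementary lemmas. Theorem \ref{t:as} is proved in Sections \ref{s:alt}--\ref{s:nonpar}, and Theorem \ref{t:main} in Section \ref{s:main}.

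\section{Preliminaries}\label{s:prel}

In this section, $G \leqs {\rm Sym}(\O)$ is primitive of degree $n \geqs 5$ and $H = G_{\alpha}$ is soluble.

\subsection{Bases}

\begin{lem}\label{l:four}
Let $Y$ be the pointwise stabiliser of four points, not necessarily distinct. Then $\reg(G) \geqs 5$ if either
\begin{itemize}
\item[(i)] $Y=1$; or
\item[(ii)] $|Y| = r$ is prime and $n > 4r\log|G|$.
\end{itemize}
\end{lem}

\begin{proof}
Appending points from distinct regular $Y$-orbits gives $5$-tuples in distinct regular $G$-orbits. So we need five regular $Y$-orbits, and (i) is clear. In (ii), the normal closure of $Y$ is transitive and is generated by at most $\log |G|$ conjugates of $Y$. Their supports cover $\O$, so $Y$ moves more than $4r$ points.
\end{proof}

\begin{lem}\label{l:cent}
Let $A$ be a normal subgroup of $H$ with $A_{\beta}=1$, and let $a_1, \ldots, a_k \in A$. The pointwise stabiliser of $\alpha, \beta, \beta^{a_1}, \ldots, \beta^{a_k}$ is $C_{H_{\beta}}(a_1, \ldots, a_k)$. In particular, if $A$ is abelian and $2$-generated, then some four points have a stabiliser of order dividing $|C_H(A):A|$.
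\end{lem}

\begin{proof}
An element $x \in H_{\beta}$ maps $\beta^a$ to $\beta^{a^x}$, and this equals $\beta^a$ only if $a^x=a$. For the last assertion, note that $C_{H_{\beta}}(A) \cap A = 1$.
\end{proof}

\subsection{The Fitting subgroup}

\begin{thm}[Seress \cite{Seress}]\label{t:ser}
Let $P$ be a finite soluble permutation group.
\begin{itemize}
\item[(i)] If $P$ is primitive, then it has a base of size at most $4$.
\item[(ii)] Some colouring of the points with at most $5$ colours is preserved by no nontrivial element of $P$.
\end{itemize}
\end{thm}

It follows that a soluble group acting faithfully and completely reducibly on a finite abelian group $V$ has a regular orbit on $V^3$. Indeed, apply (i) to the affine group on each irreducible summand, translate the first base point to $0$, and add up the resulting triples.

\begin{proof}[Proof of Theorem \ref{t:fit}]
Put $F = F(H)$, choose $\beta$ with $F_{\beta}=1$ and set $X = H_{\beta}$. By Gasch\"{u}tz's theorem \cite[Theorem 1.12]{MW}, $H/F$ acts faithfully and completely reducibly on the abelian group $V = F/\Phi(H)$. Since $X$ embeds in $H/F$, it has a regular orbit on $V^3$.

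Lift a triple in such an orbit to $a_1,a_2,a_3 \in F$. By Lemma \ref{l:cent}, $(\alpha,\beta,\beta^{a_1},\beta^{a_2},\beta^{a_3})$ is a base, and distinct $X$-orbits of triples give distinct $G$-orbits of bases. If $X$ has a regular orbit on $V^2$, then in the same way we get a base of length $4$ and Lemma \ref{l:four} applies. So assume that it has none. We must show that $X$ has at least five regular orbits on $V^3$.

The natural action of ${\rm SL}_3(\mathbb{Z})$ on $V^3$ commutes with $X$, so it permutes the regular orbits. If there are at most four, then it fixes each of them, because ${\rm SL}_3(\mathbb{Z})$ is perfect. Take $(v_1,v_2,v_3)$ in a regular orbit and put $W = \la v_1,v_2,v_3\ra$. As $C_X(W)=1$, the group $W$ is not $2$-generated, so $W/\ell W \cong \F_{\ell}^3$ for some prime $\ell$. Every matrix in ${\rm SL}_3(\mathbb{Z})$ acts on $(v_1,v_2,v_3)$ as some element of $N_X(W)$ does. Hence the group induced by $N_X(W)$ on $W/\ell W$ contains ${\rm SL}_3(\ell)$, contrary to solubility.
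\end{proof}

\subsection{Counting fixed points}

For $A \leqs H$, define
\[
\Sigma(A) = \sum_{x} \frac{|x^G \cap H|}{|x^G|},
\]
where $x$ runs over one generator from each subgroup of prime order in $A$.

\begin{lem}\label{l:count}
\begin{itemize}
\item[(i)] If $\Sigma(A)<1$, then $A$ has a regular orbit on $\O$.
\item[(ii)] If $|x^G|^3 > |H|^4$ for all $x \in H$ of prime order, then $b(G,H) \leqs 4$.
\end{itemize}
\end{lem}

\begin{proof}
The proportion of points fixed by $x$ is $\rho(x) = |x^G \cap H|/|x^G|$, which gives (i). In (ii), $\rho(x)^3 < 1/|H|$. So a random triple of points is fixed by an element of prime order in $H$ with probability less than $1$.
\end{proof}

\section{Alternating and sporadic groups}\label{s:alt}

If $G \leqs \tilde{G} \leqs {\rm Sym}(\O)$, then $\reg(G) \geqs \reg(\tilde{G})$, so we are free to enlarge $G$. Groups with socle $A_6$ that are not contained in $S_6$ will be treated later, as groups with socle ${\rm L}_2(9)$.

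\begin{prop}\label{p:alt}
Theorem \ref{t:as} holds if $G = A_m$ or $S_m$, or if $G_0$ is sporadic.
\end{prop}

\begin{proof}
Suppose $G=A_m$ or $S_m$. A soluble primitive group is affine, so after enlarging $G$ to $S_m$ we may assume that $H$ is one of
\[
S_a \times S_b \;\;(a<b \leqs 4), \quad S_a \wr S_b \;\; (2 \leqs a,b \leqs 4), \quad {\rm AGL}_1(p), \quad {\rm AGL}_2(3).
\]
Note that $F(S_a)$ is regular on $a$ letters when $a \leqs 4$.

In the first case, and in the second if $a \geqs 3$, the group $F(H)$ is a direct product of regular groups, one on each orbit or block. Choose one letter from each orbit or block and let $t$ permute these letters cyclically. An element of $F(H)$ that fixes $\alpha^t$ fixes every chosen letter, so it is trivial and Theorem \ref{t:fit} applies.

If $H = S_2 \wr S_b$, then $\O$ is the set of perfect matchings on $2b \in \{6,8\}$ letters. The stabiliser of two matchings whose union is a single cycle is regular on the letters. Adding a matching that shares exactly one pair with the first leaves a stabiliser of order at most $2$. Thus $b(G,H) \leqs 4$.

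If $H = {\rm AGL}_1(p)$, then $F(H)$ is the only subgroup of order $p$ in $H$, so it fixes only $\alpha$. If $H = {\rm AGL}_2(3)$, then $F(H) = 3^2$ and $\Sigma(F(H)) \leqs 4 \cdot 80/2240$. In both cases $F(H)$ has a regular orbit.

If $G_0$ is sporadic and $H$ is soluble, then $b(G,H) \leqs 3$ by \cite[Theorem 1]{BOW}. The subgroup $59{:}29$ of the Monster was found to be maximal only later \cite{DLPP}, and the argument for ${\rm AGL}_1(p)$ covers it.
\end{proof}

\section{Groups of Lie type: Parabolic actions}\label{s:parab}

From now on $G_0$ is of Lie type over $\F_q$, and we allow $G_2(2)'$ and ${}^2F_4(2)'$. We omit ${\rm L}_2(4)$, ${\rm L}_2(5)$, ${\rm Sp}_4(2)'$ and ${\rm L}_4(2)$, which are alternating, and we regard ${\rm L}_3(2).2$ as ${\rm PGL}_2(7)$.

Let $H_0 = H \cap G_0$. The action of $G_0$ on $\O$ extends to $G_0N_{{\rm Aut}(G_0)}(H_0)$, and the point stabiliser remains soluble because ${\rm Out}(G_0)$ is soluble. We assume that $G$ is this largest group. Let $G^* = \bar{G}_{\sigma}$ be the group of inner-diagonal automorphisms, where $\bar{G}$ is the adjoint algebraic group and $\sigma$ is a Steinberg endomorphism, and put $H^* = H \cap G^*$. If $H$ is parabolic or the normaliser of a maximal torus, then $G^* \leqs G$.

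\begin{prop}\label{p:par}
Theorem \ref{t:as} holds if $H$ is parabolic.
\end{prop}

\begin{proof}
Let $U$ be the unipotent radical of $H$ and let $J$ be the set of Dynkin nodes of its Levi factor. By maximality, the nodes outside $J$ form a single orbit under $G/G^*$. By solubility, no two nodes of $J$ are adjacent if $G_0$ is untwisted.

Let $w_0$ be the longest element of the Weyl group, and suppose first that $-w_0$ does not preserve $J$. Then $G_0$ is untwisted of type $A_{\ell}$, $D_{2\ell+1}$ or $E_6$ and $G$ contains no graph automorphism. So $J$ omits just one node, which is moved by $-w_0$. This forces $G = {\rm L}_3(q)$ with $q \leqs 3$, acting on points or lines, and a projective frame is a base of size $4$.

Otherwise $H^{w_0}$ is opposite to $H$, so $U$ has a regular orbit on $\O$. By Theorem \ref{t:fit}, it suffices to show that $F(H)=U$. We have $H = U{:}X$, where $X = H \cap H^{w_0}$ and $X \cap G^*$ is a Levi factor. Since $F(H)$ is a $p$-group \cite[Corollary 3.1.4]{GLS}, it equals $UO_p(X)$.

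Suppose $O_p(X) \ne 1$. This subgroup meets $G^*$ trivially, so it centralises the Levi factor and hence a Cartan subgroup $D$ of $G^*$. The group of field and graph automorphisms acts faithfully on $D$, except when $G_0$ is untwisted and $q=2$. So we are in that case, and $G/G^*$ is a subgroup of $S_3$ with a nontrivial normal $2$-subgroup. Thus $G/G^*$ has order $2$ and it fixes each node in $J$. The diagram therefore has an involution moving exactly two nodes, the remaining nodes being pairwise non-adjacent. Hence $G$ is ${\rm L}_3(2).2$, ${\rm Sp}_4(2)$ extended by a graph automorphism, or ${\rm L}_4(2).2$. We have excluded all three.
\end{proof}

\section{Groups of Lie type: Non-parabolic actions}\label{s:nonpar}

\subsection{The cases}

Every soluble maximal subgroup in a group with socle ${\rm U}_3(3) \cong G_2(2)'$ or ${\rm U}_4(2) \cong {\rm PSp}_4(3)$ is parabolic for one of the two descriptions. So is $S_4<{\rm L}_2(7) \cong {\rm L}_3(2)$. We discard these cases and regard ${\rm L}_4^{\e}(q)$ as ${\rm P\O}_6^{\e}(q)$. The remaining entries of \cite[Tables 16--20]{LZ} (see also \cite{BHR,Atlas,LSS}) fall into four families.

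\begin{itemize}
\item[(a)] $H$ normalises a maximal torus $S$ of $G^*$, and either $S$ is as in Table \ref{tab:tori} or $S$ is cyclic. In the cyclic case $G_0$ is ${\rm L}_2(q)$ with $q \geqs 7$, ${\rm L}_d^{\e}(q)$ with $d$ an odd prime, ${\rm Sp}_4(q)$, or an exceptional group of absolute rank at most $4$ other than $F_4(q)$.

\item[(b)] $H$ has a normal subgroup $A \leqs G_0$ as follows, where $r$ is $1$ or a prime.
\begin{itemize}
\item[(b1)] $A=2^2$, $H \leqs S_4 \times C_r$ and $G_0$ is ${\rm L}_2(p)$ with $p \geqs 11$, ${\rm L}_2(3^r)$ with $r \geqs 3$, or ${\rm L}_3(3)$.
\item[(b2)] $A = 3^2$, $H \leqs {\rm AGL}_2(3) \times C_r$ and $G_0$ is ${\rm L}_3^{\e}(p)$ with $p \geqs 5$, ${\rm U}_3(2^r)$ with $r \geqs 3$, or ${\rm L}_3(4)$.
\end{itemize}

\item[(c)] $G_0$ is classical and $H$ preserves a decomposition of the natural module, of one of the following types.
\begin{itemize}
\item[(c1)] ${\rm Sp}_2(3) \wr S_k$ or ${\rm GL}_2^{\e}(3) \wr S_k$, with $k = 3,4$.
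\item[(c2)] ${\rm O}_2^{\e}(q) \wr S_k$, with $k=3,4$, $(k,q) \ne (3,2)$, and $q \geqs 5$ if $\e=+$.
\item[(c3)] ${\rm O}_4^{+}(3) \wr S_k$ or ${\rm GU}_3(2) \wr S_k$, with $k=2,3,4$; or ${\rm O}_4^{+}(3) \times {\rm O}_3(3)$, ${\rm O}_3(3) \times {\rm O}_3(3)$, ${\rm O}_4^{+}(3) \times {\rm O}_2^{\e}(3)$, ${\rm GU}_3(2) \times {\rm GU}_2(2)$; or ${\rm GU}_3(2) \times {\rm O}_2^{-}(2)$ in $\O_8^{+}(2)$.
\item[(c4)] ${\rm GL}_2(3) \times {\rm GL}_1(3)$.
\end{itemize}

\item[(d)] $H$ normalises a maximal torus and $G_0$ is $F_4(q)$ with $q \geqs 4$ even, $E_6^{\e}(q)$ with $q \geqs 3$, or $E_8(q)$; or $G_0 = E_8(2)$ and $H$ has type ${\rm SU}_3(2)^4$; or $(G_0,F(H))$ is in Table \ref{tab:small}.
\end{itemize}

The class sizes used below can be read from \cite[Chapter 3]{BG}, \cite{Atlas} and \cite{Lub}. Whenever we apply Lemma \ref{l:four}(ii), its inequality holds. The closest case is ${\rm L}_3(3).2$ with $n=117$ and $r=2$, where $4r\log|G|<108$.

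\subsection{Abelian normal subgroups}

In Table \ref{tab:tori} we have $S \leqs C_m \times C_m$ and $|H^*:S| \leqs w$, and $B$ is a lower bound for the size of a nontrivial semisimple class of $G^*$.

\begin{table}[h]
\[
\begin{array}{lllll} \hline
G_0 & m & w & B & \mbox{Conditions} \\ \hline
{\rm L}_3^{\e}(q) & q-\e & 6 & q^2(q^2+\e q+1) & q,m \geqs 4 \\
{\rm Sp}_4(q) & q \pm 1 & 8 & q^3(q-1)(q^2+1) & \mbox{$q$ even, $m \geqs 5$} \\
{\rm P\O}_8^{+}(q) & q^2+1 & 16 & q^{12}/4 & \\
{}^2G_2(q) & q+1 & 6 & q^2(q^2-q+1) & q \geqs 27 \\
G_2(q) & q \pm 1 & 12 & q^3(q^3-1) & q \geqs 9 \\
{}^3D_4(q) & q^2 \pm q+1 & 24 & q^{16} & \\
{}^2F_4(q)' & q+1,\; q \pm \sqrt{2q}+1 & 96 & q^{16} & \\ \hline
\end{array}
\]
\caption{The non-cyclic tori in case (a)}
\label{tab:tori}
\end{table}

\begin{lem}\label{l:self}
In case {\rm (a)} we have $|C_H(S):S| \leqs 3$, and $C_H(S)=S$ if $G_0 = {\rm L}_2(q)$.
\end{lem}

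\begin{proof}
In each case $H^*/S$ is faithful on $S$, so $C_H(S)/S$ embeds in $G/G^*$. Write $S = \bar{S}_{\sigma}$ and $\ell = \dim \bar{S}$. The eigenvalues of $\sigma$ on the character group of $\bar{S}$ have absolute value $\kappa$, where $\kappa = \sqrt{q}$ for Suzuki and Ree groups and $\kappa = q$ otherwise.

Suppose $\kappa \geqs 4$. Then $|S| = |\det(\sigma-1)| \geqs (\kappa-1)^{\ell}$, with strict inequality if $\kappa=4$ because $S$ is then non-split. So $|S|>(\sqrt{\kappa}+1)^{\ell}$. Assume some element of $C_H(S)$ is not induced by an automorphism of the algebraic group $\bar{G}$. Then a power of it is induced by a Steinberg endomorphism $\tau$ that stabilises $\bar{S}$ and has eigenvalues of absolute value at most $\sqrt{\kappa}$. This gives $|S| \leqs |\bar{S}_{\tau}| \leqs (\sqrt{\kappa}+1)^{\ell}$, a contradiction. Hence $C_H(S)/S$ embeds in the group of diagram automorphisms of $\bar{G}$.

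If $\kappa<4$, then $|G:G^*| \leqs 3$ unless $G_0 = {\rm P\O}_8^{+}(q)$, when $G/G^* \leqs S_3$. Finally, for ${\rm P\O}_8^{+}(q)$ the index is never $6$, since $S$ is its own centraliser in ${\rm PGO}_8^{+}(q)$.
\end{proof}

\begin{prop}\label{p:ab}
Theorem \ref{t:as} holds in cases {\rm (a)} and {\rm (b)}.
\end{prop}

\begin{proof}
Put $A=S$ in case (a). In all cases $A$ is abelian and $2$-generated, and $|C_H(A):A|$ is $1$ or a prime. By Lemmas \ref{l:four}, \ref{l:cent} and \ref{l:count}, it suffices to prove that $\Sigma(A)<1$. Note that $x^G \cap H \subseteq H^*$ for $x \in A$.

If $A$ is cyclic and $1 \ne x \in A$, then $N_G(\la x\ra) = H$ by maximality, so $|x^G| \geqs n$. There is at most one subgroup of each prime order in $A$, so $\Sigma(A) < |H^*|/n = |H^*|^2/|G^*|$. This is less than $1$ in every case, the largest value being $16^2/336$ for ${\rm PGL}_2(7)$.

For the tori in Table \ref{tab:tori},
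\[
B \cdot \Sigma(A) \leqs \sum_{r \mid m}(r+1)\,i_r(H^*) < (m+1)m^2w,
\]
where $r$ runs over primes. The last expression is at most $B$, except for $\O_8^{+}(2)$ and for ${\rm U}_3(q)$ with $q \leqs 9$. For $\O_8^{+}(2)$ the sum is $6 \cdot 24<B$. For ${\rm U}_3(q)$ we have $H^* = C_m^2{:}S_3$, and if $r$ divides $m$ then $i_r(H^*)$ is $3+3m$, $8+2m^2$ or $r^2-1$ according as $r=2$, $r=3$ or $r \geqs 5$. For $q=4,5,7,8,9$ the sums are therefore $144, 383, 81, 680, 243$, while $B = 208, 525, 2107, 3648, 5913$.

In (b1) we have $H^* \leqs S_4$ and $\Sigma(A) \leqs 3 \cdot 9/55$. In (b2) we have $H^* \leqs {\rm ASL}_2(3)$ and $\Sigma(A) \leqs 4 \cdot 80/336$.
\end{proof}

\subsection{Decompositions}

Here we perturb the decomposition by reflections or transvections. Let $V = V_1 \oplus \cdots \oplus V_k$ with each $\dim V_i \geqs 2$, and put $\mathcal{D} = \{V_1, \ldots, V_k\}$. Let $v = \sum v_i$ with $v_i \in V_i$, let $I = \{i : v_i \ne 0\}$, and let $\lambda$ be a linear form that is nonzero on $V_i$ exactly when $i \in I$. Assume that the map $t \colon u \mapsto u+\lambda(u)v$ is invertible.

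\begin{lem}\label{l:pert}
Let $x \in \Gamma{\rm L}(V)$ stabilise both $\mathcal{D}$ and $\mathcal{D}t$.
\begin{itemize}
\item[(i)] If $|I| \geqs 3$, then $x$ fixes $\la v \ra$ and so permutes the subspaces $\la v_i \ra$.
\item[(ii)] If $|I|=k=2$ and $\dim V_1 \geqs 3$, then $x$ permutes $\la v_1 \ra$ and $\la v_2 \ra$. If also $\lambda(v_1)=0$ and $x$ is scalar on $V_1$ and on $V_2$, then $x$ is scalar.
\end{itemize}
\end{lem}

\begin{proof}
If $i \notin I$ then $V_it=V_i$. If $i \in I$, then $V_i \cap V_it$ is a hyperplane of $V_i$ and $V_i + V_it = V_i + \la v \ra$. For $j \ne i$, the space $V_j \cap V_it$ is zero in (i) and has dimension at most $1$ in (ii). So for $i \in I$, the only member of $\mathcal{D}$ that has the same dimension as $V_it$ and meets it in a hyperplane is $V_i$. Hence $x$ permutes the spaces $V_i+\la v \ra$ with $i \in I$.

In (i) these spaces intersect in $\la v \ra$. In (ii) we have $(V_i+\la v \ra) \cap V_j = \la v_j \ra$ for $j \ne i$. If $\lambda(v_1)=0$, then $V_1t \cap V_2 = 0$ and $V_1t \ne V_1$, so $V_1t$ is not invariant under a map acting as different scalars on $V_1$ and $V_2$.
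\end{proof}

\begin{prop}\label{p:dec}
Theorem \ref{t:as} holds in case {\rm (c)}.
\end{prop}

\begin{proof}
Let $G_1$ consist of the elements of $G$ induced by semisimilarities of the natural module $V$ if $G_0$ is orthogonal, and by linear maps otherwise. Then $|G:G_1| \leqs 3$, so by Lemma \ref{l:four} it is enough to find a base of size $4$ for $G_1$. In (c4), take four point-line pairs whose points form a frame.

In the other cases $H \cap G_1$ stabilises a decomposition $\mathcal{D}$. We choose three vectors $v^1,v^2,v^3$ and let $t_j$ be a reflection or transvection with centre $\la v^j\ra$ that preserves the relevant form. If $G_0$ is orthogonal, then $v^j$ must be nonsingular. We have $t_j \in G_1$, since $G$ contains ${\rm PGU}(V)$ in the unitary cases, and $H$ meets every class of reflections in the orthogonal cases. Let $x \in G_1$ fix $\alpha$ and each $\alpha^{t_j}$. We show that $x$ is scalar.

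\smallskip

\emph{Case} (c1). Choose bases $e_i,e_i'$ of the $V_i$ that together form a symplectic basis. (In the linear case we impose a symplectic form, and in the unitary case we take the form to be skew-hermitian.) Let $t_j \colon u \mapsto u+(u,v^j)v^j$, where
\[
v^1 = \textstyle\sum e_i, \qquad v^2 = \sum e_i', \qquad v^3 = (e_1+e_1')+e_2+e_3'.
\]
By Lemma \ref{l:pert}(i), $x$ fixes each $\la v^j \ra$. The first two conditions give $e_ix = \mu e_{i\pi}$ and $e_i'x = \nu e_{i\pi}'$ for some $\pi \in S_k$ and scalars $\mu,\nu$. The third gives $\pi=1$ and $\mu=\nu$.

\smallskip

In (c2) and (c3) we display the components of $v^1,v^2,v^3$ as the rows of a $3 \times k$ array. We arrange two properties:
\begin{itemize}
\item column $i$ contains a base for the projective group induced on $V_i$ by its stabiliser in $H \cap G_1$;
\item the columns differ in which entries are zero, equal or singular.
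\end{itemize}
By Lemma \ref{l:pert}, $x$ then fixes each $V_i$ and is scalar on it. A second application of the lemma shows that the scalars agree.

\smallskip

\emph{Case} (c2). The nonsingular points of an ${\rm O}_2^{\e}(q)$-space can be identified with a cyclic group of order $q-\e$, on which semisimilarities act by maps $z \mapsto cz^{\pm p^j}$. Vectors $a$ and $b$ representing the identity and a generator therefore give a base. For $k=3$ and $k=4$ we use
\[
\begin{pmatrix} b & a & a \\ a & b & a \\ a & a & b \end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix} 0 & a & b & a \\ b & 0 & a & b \\ a & b & 0 & a \end{pmatrix}.
\]
If $q=2$ then $a$ and $b$ have norm $1$, and if $q=3$ then they have opposite norms, so every row is nonsingular. If $q \geqs 4$, we make a row nonsingular by rescaling one entry if necessary.

\smallskip

\emph{Case} (c3). Write $\sg$ for a singular (or isotropic) point and $\ns$ for any other point. We claim that spaces of type ${\rm O}_4^{+}(3)$, ${\rm O}_3(3)$ and ${\rm GU}_3(2)$ have bases of both shapes $\sg\sg\ns$ and $\sg\ns\ns$.
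\begin{itemize}
\item For ${\rm O}_4^{+}(3)$, take $M_2(\F_3)$ with the determinant as the form. The group is $S_4 \wr S_2$. The points $\sg$ are the pairs $[i,j]$ with $1 \leqs i,j \leqs 4$, recording kernel and image, and the points $\ns$ are the elements of ${\rm PGL}_2(3) = S_4$. The stabiliser of $1 \in S_4$ is generated by the diagonal $S_4$ and the map $[i,j] \mapsto [j,i]$, $g \mapsto g^{-1}$. So $\{[1,2],[1,3],1\}$ and $\{[1,4],1,(123)\}$ are bases, and their points $\ns$ have norm $1$.
\item For ${\rm O}_3(3)$ the group is $S_4$, acting on four letters ($\sg$) and nine involutions ($\ns$). Take $\{1,2,(13)\}$ and $\{1,(12),(13)\}$.
\item For ${\rm GU}_3(2)$ the group is ${\rm ASL}_2(3)$, acting on the points ($\sg$) and lines ($\ns$) of an affine plane. Take two points and a line not parallel to their join, or a point and two non-parallel lines that miss it.
\end{itemize}
Spaces of type ${\rm O}_2^{+}(3)$ and ${\rm GU}_2(2)$ also have bases of shape $\sg\ns\ns$, since any point $\sg$ together with any point $\ns$ is a base. We use the first $k$ columns of
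\[
\begin{pmatrix} \ns & \sg & \sg & \sg \\ \sg & \ns & \ns & \sg \\ \sg & \ns & \sg & \ns \end{pmatrix}.
\]
In the orthogonal cases each row has one nonsingular entry, or two of norm $1$, so it is nonsingular. The second row has $\lambda(v_1)=0$, as Lemma \ref{l:pert}(ii) requires.

A change is needed only when $V_2$ has type ${\rm O}_2^{-}(q)$. Then we take $(a,b,b)$ as the second column, with $a,b$ as in (c2) and $a$ of norm $1$. If $q=3$, all rows remain nonsingular. If $q=2$, the group on $V_1$ is $\Gamma{\rm U}_3(2)$, and for the first column we take three singular vectors that form a triangle in the affine plane above. They are a base because ${\rm P\Gamma U}_3(2) = {\rm AGL}_2(3)$ is regular on ordered triangles.
\end{proof}

\subsection{Exceptional groups}

\begin{prop}\label{p:ex}
Theorem \ref{t:as} holds in case {\rm (d)}.
\end{prop}

\begin{proof}
For the three infinite families we have the following bounds, valid for all $1 \ne x \in G$.
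\[
\begin{array}{lll}
F_4(q),\ q \geqs 4: & |H| \leqs 2304f(q+1)^4 < q^{12}, & |x^G|>q^{16}; \\
E_6^{\e}(q),\ q \geqs 3: & |H| \leqs 1296f(q^2+q+1)^3 < q^{15}, & |x^G|>q^{20}; \\
E_8(q): & |H| \leqs \max\{288fq^8,\, 48 \cdot 216^4\} < q^{39}, & |x^G|>q^{52}.
\end{array}
\]
Lemma \ref{l:count}(ii) gives $b(G,H) \leqs 4$.

In Table \ref{tab:small}, $F(H)$ has at most $s$ subgroups of prime order, and each $x \in F(H)$ of prime order satisfies $|x^G \cap H| \leqs a$ and $|x^G| \geqs B$. In the last four rows $a$ is simply a bound for $|H|$. For $G_2(3)$, the group $H_0$ has a subgroup of order $288$ and index $2$ whose involutions all lie in $F(H)$, so $i_2(H_0) \leqs 19+288$. For ${}^3D_4(2)$, the quotient $H/F(H) \cong {\rm GL}_2(3)$ has nine $3$-elements, so each coset of $G_0$ contains $27 \cdot 9$ of the $3$-elements of $H$. In every row $\Sigma(F(H)) \leqs sa/B<1$, and Theorem \ref{t:fit} applies.
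\end{proof}

\begin{table}[h]
\[
\begin{array}{lllll} \hline
G_0 & F(H) & s & a & B \\ \hline
G_2(3) & 2^{1+4}_{+} & 19 & 307 & 7371 \\
{}^3D_4(2) & 3^{1+2}.3 & 40 & 243 & 17472 \\
{}^2F_4(2)' & 3^{1+2} & 13 & 432 & 166400 \\
F_4(2) & 7^2,\; 3^{1+4} & 121 & 186624 & 2^{29} \\
E_6(2) & 7^3 & 57 & 444528 & 2^{31} \\
{}^2E_6(2) & 3^{1+6} & 1093 & 1.3 \cdot 10^8 & 10^{12} \\ \hline
\end{array}
\]
\caption{The small groups in case (d)}
\label{tab:small}
\end{table}

Propositions \ref{p:alt}, \ref{p:par}, \ref{p:ab}, \ref{p:dec} and \ref{p:ex} together prove Theorem \ref{t:as}.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

By the O'Nan--Scott theorem (see \cite[Theorem 1.1]{LZ}), a primitive group $G$ with soluble point stabiliser is affine, almost simple or of product type. If $G$ is affine, then it is soluble and Theorem \ref{t:ser}(i) applies. If $G$ is almost simple, then we use Theorem \ref{t:as}.

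In the remaining case $G \leqs L \wr P$ acts on $\O = \Gamma^m$, where $L \leqs {\rm Sym}(\Gamma)$ is almost simple and primitive with soluble point stabiliser, and $P \leqs S_m$ is soluble. By Theorem \ref{t:ser}(ii), there is a colouring $c \colon \{1, \ldots, m\} \to \{1, \ldots, 5\}$ with trivial stabiliser in $P$. By Theorem \ref{t:as}, there are $\gamma_1, \ldots, \gamma_5 \in \Gamma^5$ lying in distinct regular $L$-orbits.

Form the $5 \times m$ array whose $i$-th column is $\gamma_{c(i)}$. Its rows are five points of $\O$. An element of $L \wr P$ that fixes them sends each column to a column in the same $L$-orbit, so its image in $P$ preserves $c$ and is trivial. The element then lies in $L^m$ and fixes every column, so it is the identity. Thus $b(G,H) \leqs 5$. \qed

\end{document}
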